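\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\iso}{\simeq}
\newcommand{\To}{\longrightarrow}
\newcommand{\RGamma}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1: (#2)}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{keyDefinition}{Definition}
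\renewcommand{\thekeyDefinition}{\Alph{keyDefinition}}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{keyTheorem}[keyDefinition]{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{fact}[equation]{Fact}

\begin{document}

\title{Grassmannian twists via skyscraper sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Donovan's theorem that the Grassmannian twist is a derived autoequivalence of the total space of $\Hom(V,S)$ over $\Gr(2,V)$. We show that such a twist is invertible as soon as certain complexes attached to closed points have the expected cohomology sheaves. We then compute these sheaves with one Koszul complex on the blow-up of a projective space at a point. The proof uses no tilting bundles, windows, relations between Fourier--Mukai kernels, or theory of spherical functors. Replacing one lemma extends it to $\Gr(r,V)$ for every $r$.
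\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and construction}

Seidel and Thomas \cite{ST} attached an autoequivalence of the derived category to each spherical object, and Horja \cite{Hor} extended their construction to families. Donovan \cite{Don} found twists of a new kind, in which the members of the family may meet and the locus they sweep out is singular. Here we give an elementary proof that his twists are invertible.

Let $V$ be a complex vector space of dimension $d$, and let $1\le r\le d$. The letters $S$ and $H$ denote subspaces of $V$ of dimensions $r$ and $r-1$, and also the corresponding tautological bundles. The letter $A$ denotes an endomorphism of $V$. All functors between derived categories are derived.

\begin{keyDefinition}[\cite{Don}]\label{def.F}
Consider the smooth varieties
\begin{gather*}
X=\{(S,A):\im A\subset S\},\qquad X_0=\{(H,A):\im A\subset H\},\\
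\hat B=\{(H,S,A):\im A\subset H\subset S\},
\end{gather*}
with forgetful maps $X_0\xleftarrow{\ \pi\ }\hat B\xrightarrow{\ j\ }X$. Put
\[
F:=j_*\pi^*:D^b(X_0)\To D^b(X),
\]
and write $L\dashv F\dashv R$ for its adjoints. The \textbf{Grassmannian twist} $T_F$ is the cone of the counit $FR\to\id$, formed on Fourier--Mukai kernels.
\end{keyDefinition}

Thus $X$ is the total space of $\Hom(V,S)$ over $\Gr(r,V)$, and $j$ resolves the locus where $A$ has rank less than $r$. The main theorem of \cite{Don} is the following.

\begin{keyTheorem}\label{key}
\textup{\textbf{[Theorem \ref{thm.main}]}} If $r=2$, then $T_F:D^b(X)\to D^b(X)$ is an equivalence.
\end{keyTheorem}

Our proof looks only at the sheaves $\cE=F\cO_x$, for closed points $x\in X_0$. Put $s=\dim X-\dim X_0$. We compute that $FL\cE$ has just two cohomology sheaves, in degrees $0$ and $-s$, each isomorphic to $\cE$. The rest is formal. The adjunction maps that matter are split, and a split surjection between two copies of an indecomposable sheaf is invertible. So none of these maps has to be computed.

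\begin{remark}
The method also shows that $F$ is spherical (Section \ref{sec.properties}), and it works for all $r$ (Appendix \ref{app}). Both statements are known \cite{Don,DS,JZ}, and neither is used for Theorem \ref{key}.
\end{remark}

\subsection{Relation with other results}

The proof in \cite{Don} builds a tilting generator from Kapranov's collection, resolves the images of line bundles under $F$, and applies the adjoints to the resolutions. It concludes by showing that the cotwist is invertible and identifies the adjoints, and then invoking the theorem on twists of spherical functors (for which see \cite{AL17,Mea}). Donovan and Segal \cite{DS} treat all $r$ by identifying $T_F$ with a window shift, using an Artin stack and long exact sequences of Schur powers. Halpern-Leistner and Shipman \cite{HLS} relate window shifts to twists for balanced GIT wall crossings.

The closest work is that of Jiang and Zong \cite{JZ}, which treats derived Grassmannians over an arbitrary base and is much more general than this paper. They compare the kernels of two composites of flag functors on a common derived blow-up, and identify the resulting arrows with adjunction counits. This relates the twist of one flag functor to the cotwist of the next, and sphericity is deduced from that relation. Comparisons of this type occur earlier in work of Negu\c{t} \cite{Neg} and Hsu \cite{Hsu}. Our Lemmas \ref{lem.lines} and \ref{lem.higher} are pointwise forms of this blow-up calculation, and the vanishing on $\PP^1$ which they use also appears in \cite{JZ}. The simplification is that the pointwise form is enough, by Proposition \ref{prop.criterion}. We need neither a second flag functor, nor derived blow-ups, nor a relation between kernels, nor the identification of any arrow.

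The criterion has predecessors too. Its spanning set and its last step are those of the standard proof for a spherical object \cite[Section 8.1]{Huy}, which rests on \cite{Bri} and was adapted to functors in \cite{Add,Don}. The splittings in its first step are standard \cite[Lemma 1.4]{Mea}. Meachan \cite{Mea} also uses the idea that an arbitrary isomorphism can force a canonical map to be invertible, working with functors and assuming that the cotwist is an equivalence. Anno and Logvinenko \cite{AL16} test sphericity on the objects $F\cO_x$ when these are mutually orthogonal. That hypothesis fails here, since the supports of two of them can meet in a single point.

\subsection{Outline}

\begin{itemize}
\item Section \ref{sec.review} recalls how twist functors are defined.
\item Section \ref{sec.construction} records the adjoints of $F$.
\item Section \ref{sec.criterion} proves the criterion.
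\item Section \ref{sec.proof} checks its hypothesis, which proves Theorem \ref{key}.
\item Section \ref{sec.properties} and Appendix \ref{app} give the two complements mentioned above.
\end{itemize}

\section{Review: Twist functors}\label{sec.review}

Let $U$ and $U'$ be smooth quasi-projective varieties. We use two general facts.

\begin{fact}\label{fact.points}
If $\cB\in D^b(U)$ is non-zero, then $\RHom(\cO_x,\cB)$ and $\RHom(\cB,\cO_x)$ are non-zero for some closed point $x$. Indeed, up to shift these are the derived fibre of $\cB$ at $x$ and its dual, so Nakayama's lemma applies.
\end{fact}

\begin{fact}\label{fact.kernels}
A kernel in $D^b(U\times U')$ whose support is proper over each factor defines a functor $F:D^b(U)\to D^b(U')$. By Grothendieck duality $F$ has adjoints $L\dashv F\dashv R$, given by kernels with the same support. The counit $\epsilon:FR\to\id$ is induced by a morphism $\mathcal Q\to\cO_\Delta$, where $\mathcal Q$ is the convolution of the kernels of $R$ and $F$ \cite{AL12}.
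\end{fact}

\begin{definition}
The \textbf{twist} $T=T_F$ of such a functor is the transform whose kernel is the cone of $\mathcal Q\to\cO_\Delta$.
\end{definition}

There is therefore an exact triangle, natural in $\cA\in D^b(U')$,
\begin{equation}\label{eq.triangle}
FR\cA\xrightarrow{\ \epsilon_\cA\ }\cA\xrightarrow{\ \alpha_\cA\ }T\cA\To FR\cA[1].
\end{equation}
The support of the kernel of $T$ is again proper over each factor, so $T$ has adjoints
\[
T'\dashv T\dashv T''.
\]
We use nothing else about $T$. In particular, any morphism of kernels inducing $\epsilon$ will do.

\section{The Grassmannian construction}\label{sec.construction}

Return to Definition \ref{def.F}, and put $c:=d-r$. The map $\pi$ is the $\PP^c$-bundle of lines $S/H\subset V/H$, and $j$ is projective. The kernel of $F$ is the structure sheaf of $\hat B\subset X_0\times X$, so Fact \ref{fact.kernels} applies. From $\dim X=2rd-r^2$ we get
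\[
s=\dim X-\dim X_0=2c+1.
\]
On any space carrying a flag $H\subset S$, we define line bundles
\[
\cM_n:=(S/H)^{n}\otimes\det H,\qquad n\in\Z.
\]

\begin{proposition}\label{prop.adjoints}
We have $L\iso\pi_*(\cM_{c+1}\otimes j^*(-))[c]$ and $L\iso R[s]$.
\end{proposition}

\begin{proof}
Grothendieck duality gives
\[
L\iso\pi_*(\omega_\pi\otimes j^*(-))[c],\qquad
R\iso\pi_*(\omega_j\otimes j^*(-))[c-s].
\]
The relative tangent bundle of $\pi$ is $\Hom(S/H,V/S)$, so $\omega_\pi\iso(S/H)^c\otimes\det S\iso\cM_{c+1}$. The tangent bundle of $X$ is an extension of $\Hom(S,V/S)$ by $\Hom(V,S)$. These have determinants $(\det S)^{-d}$ and $(\det S)^d$, so $\omega_X$ is trivial. The same holds for $X_0$, and hence $\omega_j\iso\omega_{\hat B}\iso\omega_\pi$.
\end{proof}

\section{A pointwise autoequivalence criterion}\label{sec.criterion}

\begin{proposition}\label{prop.criterion}
Let $F:D^b(U)\to D^b(U')$ be as in Fact \ref{fact.kernels}, with $L\iso R[s]$ for some $s\neq0$. Suppose that for every closed point $x\in U$ the object $\cE=F\cO_x$ is a non-zero indecomposable sheaf, and that
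\begin{equation}\label{eq.condition}
\cH^i(FL\cE)\iso
\begin{cases}
\cE & i=0,\ -s,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Then $T=T_F$ is an autoequivalence.
\end{proposition}

\begin{proof}
Fix $\cE=F\cO_x$ for the first two steps.

\step{1}{Two splittings} We claim that
\begin{equation}\label{eq.split}
FR\cE\iso\cE\oplus T\cE[-1],\qquad FL\cE\iso\cE\oplus T'\cE[1].
\end{equation}
Every morphism $g:F\cO_x\to\cA$ factors as $\epsilon_\cA\circ F(g^\flat)$, where $g^\flat:\cO_x\to R\cA$ is its adjunct. The same holds for shifts of $\cO_x$. Taking $g=\id_\cE$ splits \eqref{eq.triangle} for $\cA=\cE$, which gives the first formula. For general $\cA$, applying $\Hom(\cE,-)$ to \eqref{eq.triangle} gives a short exact sequence
\[
0\To\Hom(\cE,T\cA[-1])\To\Hom(\cE,FR\cA)\To\Hom(\cE,\cA)\To0,
\]
split naturally in $\cA$ by $g\mapsto F(g^\flat)$. Its first two terms are $\Hom(T'\cE[1],\cA)$ and $\Hom(FL\cE,\cA)$, so Yoneda's lemma gives the second formula.

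\step{2}{Action on $\cE$} Compare cohomology sheaves in \eqref{eq.condition} and \eqref{eq.split}, using $FR\cE\iso FL\cE[-s]$. As $\cE$ is indecomposable, the summand $\cE$ accounts for all of $\cH^0$ in both formulas. Each complementary summand is left with a single cohomology sheaf, and we find
\[
T\cE\iso\cE[1-s],\qquad T'\cE\iso\cE[s-1].
\]
In particular $\cE$ lies in the essential image of $T'$, so the counit $T'T\cE\to\cE$ is a split epimorphism by the triangle identity. Its source is isomorphic to $\cE$, hence indecomposable. So this counit is an isomorphism.

\step{3}{A spanning set} Let $\Omega$ consist of $\ker R=\ker L$ together with all shifts of all the sheaves $F\cO_x$. If $\Hom(\omega,\cA)=0$ for all $\omega\in\Omega$, then $R\cA=0$ by adjunction and Fact \ref{fact.points}. Then $\cA\in\Omega$, and so $\cA=0$. Taking cones, we see that a morphism is invertible if $\Hom(\omega,-)$ turns it into a bijection for every $\omega\in\Omega$.

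We claim that for all $\omega\in\Omega$ and all $\cA\in D^b(U')$ the map
\begin{equation}\label{eq.ff}
T:\Hom(\omega,\cA)\To\Hom(T\omega,T\cA)
\end{equation}
is bijective. Under adjunction it is composition with the counit $T'T\omega\to\omega$, so Step 2 settles the sheaves $F\cO_x$, and hence their shifts. Now let $\omega\in\ker R=\ker L$. Then $\alpha_\omega$ is invertible. Also $\Hom(\omega,FR\cA[i])=\Hom(L\omega,R\cA[i])=0$ for all $i$, so $\alpha_\cA$ induces a bijection on $\Hom(\omega,-)$. The claim follows from $T(g)\circ\alpha_\omega=\alpha_\cA\circ g$.

\step{4}{Conclusion} By \eqref{eq.ff} and adjunction, the unit $\cA\to T''T\cA$ induces a bijection on each $\Hom(\omega,-)$, so it is invertible. Next, the composite
\[
\Hom(\omega,T''\cA)\xrightarrow{\ T\ }\Hom(T\omega,TT''\cA)\To\Hom(T\omega,\cA)
\]
is the adjunction bijection, and its first arrow is bijective by \eqref{eq.ff}. So the counit $TT''\cA\to\cA$ induces a bijection on each $\Hom(T\omega,-)$. Since $T$ fixes the objects of $\ker R$ and shifts each $F\cO_x$, every member of $\Omega$ is isomorphic to some $T\omega$. Hence this counit is invertible too, and $T''$ is inverse to $T$.
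\end{proof}

\section{Autoequivalence property for the Grassmannian twist}\label{sec.proof}

\subsection{Orientation}

We now check \eqref{eq.condition}, by moving the calculation to the Grassmannians. Let $\Fl$ be the variety of flags $H\subset S$, with projections
\[
\Gr(r-1,V)\xleftarrow{\ a\ }\Fl\xrightarrow{\ b\ }\Gr(r,V),
\]
and put $\Phi:=b_*a^*$. Fix a closed point $x=(H_0,A_0)\in X_0$, and define
\[
P:=\{S:H_0\subset S\}\iso\PP^c,\qquad N:=b^{-1}(P)=\{(H,S):H+H_0\subset S\}.
\]
Since $b$ maps $a^{-1}(H_0)$ isomorphically to $P$, the functor $\Phi$ sends the skyscraper sheaf at $H_0$ to $\cO_P$. Let $\beta:=a|_N$, and put
\[
\Psi:=\Phi\beta_*:D^b(N)\To D^b(\Gr(r,V)).
\]

Write $e:X\to\Gr(r,V)\times\End V$ and $e_0:X_0\to\Gr(r-1,V)\times\End V$ for the closed embeddings. As $\hat B=(a\times\id)^{-1}(X_0)$, flat base change gives $e_*F\iso(b\times\id)_*(a\times\id)^*e_{0*}$. Therefore
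\begin{equation}\label{eq.box}
e_{0*}\cB\iso\cG\boxtimes\cO_{A_0}\quad\Longrightarrow\quad e_*F\cB\iso\Phi\cG\boxtimes\cO_{A_0}.
\end{equation}
In particular $\cE:=F\cO_x$ is the structure sheaf of $P\times\{A_0\}\subset X$, which is indecomposable.

\subsection{Applying the adjoint $L$}

\begin{lemma}\label{lem.koszul}
We have $e_*FL\cE\iso\Psi\cC[c]\boxtimes\cO_{A_0}$, where $\cC$ is a complex on $N$ with terms
\[
\cC^{-k}=\wedge^kV\otimes\cM_{c+1-k},\qquad 0\le k\le d.
\]
\end{lemma}

\begin{proof}
Factor $j$ as
\[
\hat B\xrightarrow{\ \iota\ }Y\xrightarrow{\ q\ }X,\qquad Y:=(b\times\id)^{-1}(X)\subset\Fl\times\End V.
\]
The map $q$ is flat, so $q^*\cE=\cO_{N\times\{A_0\}}$. The map $\iota$ is the inclusion of total spaces $\Hom(V,H)\subset\Hom(V,S)$ over $\Fl$. So $\iota_*\cO_{\hat B}$ has a Koszul resolution with terms $\wedge^kV\otimes(S/H)^{-k}$. By the projection formula,
\[
\iota_*(\cM_{c+1}\otimes j^*\cE)\iso\iota_*\cO_{\hat B}\otimes\cM_{c+1}\otimes\cO_{N\times\{A_0\}},
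\]
and the Koszul resolution represents this by a complex $\cC$ of the stated form on $N\times\{A_0\}$. Push forward along $a\times\id$. Since $(a\times\id)\iota=e_0\pi$, Proposition \ref{prop.adjoints} gives $e_{0*}L\cE\iso\beta_*\cC[c]\boxtimes\cO_{A_0}$. Now apply \eqref{eq.box}.
\end{proof}

\subsection{Applying the functor $\Psi$}

The bundles $\cM_n$ occurring in $\cC$ are those with $1-r\le n\le c+1$, and $\Psi$ kills all but the two at the ends. This is the only place where we use $r=2$. We write the answer in the form that holds for every $r$.

\begin{lemma}\label{lem.lines}
For $r=2$ we have
\begin{equation}\label{eq.lines}
\Psi\cM_n\iso
\begin{cases}
\cO_P[-c] & n=c+1,\\
0 & 1-r<n\le c,\\
\cO_P[1-r] & n=1-r.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Here $H$ is a line, and $\beta:N\to\PP V$ is the blow-up of the point $H_0$, with exceptional divisor $D=\{H=H_0\}\iso\PP^c$. Thus $\beta_*\cM_0\iso\cO_{\PP V}(-1)$. The pullback of this bundle to $\Fl$ has degree $-1$ on the fibres of the $\PP^1$-bundle $b$, so
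\[
\Psi\cM_0=0.
\]
The tautological map $H_0\otimes\cO_N\to S/H$ has zero scheme $D$, and so gives exact sequences
\[
0\To\cM_{n-1}\To\cM_n\To\cO_D(-n)\To0.
\]
Since $\beta$ contracts $D$ to the point $H_0$, we have
\[
\Psi\cO_D(-n)\iso\RGamma(\PP^c,\cO(-n))\otimes\cO_P.
\]
For $1\le n\le c$ this vanishes, so $\Psi\cM_1=\dots=\Psi\cM_c=0$. The sequence for $n=c+1$ then gives $\Psi\cM_{c+1}\iso\cO_P[-c]$, and the sequence for $n=0$ gives $\Psi\cM_{-1}\iso\cO_P[-1]$.
\end{proof}

\subsection{Autoequivalence proof}

\begin{theorem}\label{thm.main}
For $r=2$ and every $d\ge2$, the twist $T_F$ is an autoequivalence of $D^b(X)$.
\end{theorem}

\begin{proof}
Filter $\cC$ by its terms and apply $\Psi(-)[c]$. By \eqref{eq.lines} only $\cC^0$ and $\cC^{-d}[d]$ contribute. Since $(1-r)+d+c=s$, we obtain an exact triangle
\[
\cO_P\To\Psi\cC[c]\To\cO_P[s]\xrightarrow{\ \delta\ }\cO_P[1].
\]
If $d>r$ then $s>1$, so $\delta\in\Ext^{1-s}(\cO_P,\cO_P)$ is zero. If $d=r$ then $s=1$ and $\delta$ is a scalar. It is again zero: otherwise Lemma \ref{lem.koszul} would give $FL\cE=0$, whereas $\cE=F\cO_x$ is a summand of $FLF\cO_x$ by the triangle identity.

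Lemma \ref{lem.koszul} now reads $e_*FL\cE\iso e_*\cE\oplus e_*\cE[s]$. On coherent sheaves $e_*$ is exact and fully faithful, so \eqref{eq.condition} holds. We have $L\iso R[s]$ by Proposition \ref{prop.adjoints}, and so Proposition \ref{prop.criterion} applies.
\end{proof}

\section{Properties of the twist}\label{sec.properties}

The same calculation recovers the sphericity of $F$ and the action of $T=T_F$ found in \cite{Don}. Write $\epsilon':LF\to\id$ for the counit. By \cite[Theorem 1.1]{AL17}, if $T$ is an autoequivalence and the composite
\begin{equation}\label{eq.identify}
LT[-1]\To LFR\xrightarrow{\ \epsilon'R\ }R
\end{equation}
is invertible, then $F$ is spherical. In particular its cotwist is then an autoequivalence which identifies the two adjoints.

\begin{proposition}\label{prop.spherical}
For $r=2$ the functor $F$ is spherical. Moreover $TF\iso F[1-s]$, and $T\cA\iso\cA$ for $\cA\in\ker L$.
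\end{proposition}

\begin{proof}
Consider $\theta:=(L\epsilon,\epsilon'R):LFR\to L\oplus R$. By the triangle identities and $L\iso R[s]$, each of its components is a split epimorphism on every object. The kernel of $L\epsilon$ is $LT[-1]$, so \eqref{eq.identify} is invertible if $\theta$ is.

Put $\cE=F\cO_x$. As functors of $\cA$, the groups
\[
\Hom(L\cA,\cO_x),\qquad\Hom(R\cA,\cO_x),\qquad\Hom(LFR\cA,\cO_x)
\]
are represented by $\cE$, $\cE[s]$ and $FL\cE$. For the last one we use
\[
\Hom(FR\cA,\cE)\iso\Hom(R\cA,R\cE)\iso\Hom(L\cA,L\cE).
\]
By Yoneda's lemma $\Hom(\theta,\cO_x)$ comes from a map $\cE\oplus\cE[s]\to FL\cE$. Its two components are monomorphisms in a triangulated category, so they are split. By \eqref{eq.condition} and indecomposability they induce isomorphisms on $\cH^0$ and $\cH^{-s}$ respectively, so the map is invertible. The same applies to the shifts of $\cO_x$, and Fact \ref{fact.points} shows that the cone of each $\theta_\cA$ is zero. Thus $F$ is spherical.

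Now \eqref{eq.identify} gives $LT\iso L[1-s]$. Passing to right adjoints gives $T^{-1}F\iso F[s-1]$, that is, $TF\iso F[1-s]$. The last claim follows from \eqref{eq.triangle}.
\end{proof}

\appendix

\section{Calculations in arbitrary rank}\label{app}

Theorem \ref{thm.main} and Proposition \ref{prop.spherical} used $r=2$ only through \eqref{eq.lines}. The following lemma therefore extends both to all $1\le r\le d$.

\begin{lemma}\label{lem.higher}
Formula \eqref{eq.lines} holds for every $r$.
\end{lemma}

\begin{proof}
For $r=1$ we have $N=P=\PP^c$ and $\Psi\cM_n=\RGamma(\PP^c,\cO(-n))\otimes\cO_P$, which gives the formula. Assume $r\ge2$, let $K$ denote a subspace of dimension $r-2$, and put
\[
N':=\{(K,H):K\subset H\cap H_0\},\qquad
\tilde N:=\{(K,H,S):K\subset H\cap H_0,\ H+H_0\subset S\}.
\]
The varieties $N$, $N'$ and $\tilde N$ are towers of projective bundles. The forgetful maps from $\tilde N$ to $N$ and $N'$ are isomorphisms where $H\ne H_0$. They are thus birational morphisms of smooth projective varieties, and push $\cO$ forward to $\cO$. So we may compute on $\tilde N$, and we keep the name $\Psi$ for pushforward to $\Gr(r-1,V)$ followed by $\Phi$. Put
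\[
\cM_{n,i}:=(H_0/K)^{n-i}\otimes(S/H)^i\otimes\det H,
\]
so that $\cM_{n,n}=\cM_n$.

\step{1}{Vanishing for $i=0$} The bundle $\cM_{n,0}=(H_0/K)^n\otimes\det K\otimes(H/K)$ is pulled back from $N'$. By flat base change, $\Psi\cM_{n,0}$ is the pushforward of this bundle along
\[
\{(K,H,S'):K\subset H_0,\ K\subset H\subset S'\}\To\Gr(r,V),\qquad(K,H,S')\mapsto S'.
\]
This map factors through the $\PP^1$-bundle which forgets $H$, and the line bundle has degree $-1$ on its fibres. Hence $\Psi\cM_{n,0}=0$.

\step{2}{Moving $i$ from $0$ to $n$} The zero scheme of $H_0/K\to S/H$ is the divisor $D=\{H=H_0\}\iso\PP^{r-2}\times\PP^c$. As in Lemma \ref{lem.lines}, we get exact triangles
\[
\Psi\cM_{n,i-1}\To\Psi\cM_{n,i}\To\RGamma\bigl(\PP^{r-2}\times\PP^c,\cO(n-i,-i)\bigr)\otimes\cO_P.
\]
For $0\le n\le c+1$, use the triangles with $1\le i\le n$. Their third terms vanish unless $i=n=c+1$, when we get $\cO_P[-c]$. For $1-r\le n<0$, use those with $n<i\le0$. Their third terms vanish unless $i=0$ and $n=1-r$, when we get $\cO_P[2-r]$. In that case $\Psi\cM_n\iso\Psi\cM_{n,-1}\iso\cO_P[1-r]$. This proves \eqref{eq.lines}.
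\end{proof}

\end{document}
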